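\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\uu}{\mathrm{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mod}{Mod}

\title{Smooth models of groups of pseudo-Anosov homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

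\begin{document}

\begin{abstract}
We prove that the torus is the only closed surface carrying a non-cyclic group of $C^1$-diffeomorphisms all of whose non-trivial elements are expansive. We also prove that no non-elementary group of affine homeomorphisms of a singular flat surface is topologically conjugate to a group of diffeomorphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

A homeomorphism of a compact metric space is \emph{expansive} if there is $\delta>0$ such that any two distinct points are moved to distance greater than $\delta$ by some iterate, positive or negative.

On closed orientable surfaces there are two families of examples: the hyperbolic automorphisms of the torus, and the \emph{pseudo-Anosov homeomorphisms} in higher genus. Hiraide \cite{Hi} and Lewowicz \cite{Le} proved that, up to conjugacy, there are no others.

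In its standard form, a pseudo-Anosov homeomorphism is not differentiable at the singularities of its invariant foliations. This defect can be removed. Gerber and Katok \cite{GK} showed that the map is topologically conjugate to a $C^\infty$-diffeomorphism, which may even be taken analytic (\cite{Ge}, \cite{LL}). For a single expansive map, then, differentiability imposes no restriction.

We study the same problem for groups. A group of homeomorphisms is \emph{purely expansive} if all its non-trivial elements are expansive. A \emph{$C^r$-model} of a group of homeomorphisms is a group of $C^r$-diffeomorphisms conjugate to it by a single homeomorphism.

\begin{question}\label{question}
Does a purely expansive group of surface homeomorphisms have a smooth model? More weakly, does a closed surface of genus at least two carry any non-cyclic purely expansive group of diffeomorphisms?
\end{question}

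One source of this question is the theory of flat surfaces. A Schottky subgroup of $\mathrm{SL}_2(\Z)$ is a purely expansive free group of diffeomorphisms of the torus. A subgroup of finite index lifts to any given cover of the torus branched over the origin, so purely expansive free groups of homeomorphisms exist in every genus. More generally, they are contained in the affine group of every lattice surface of Veech \cite{Ve}. Each of their elements has a smooth model, and one asks whether the models can be chosen simultaneously.

Another source is the \emph{realization problem} for subgroups of the mapping class group $\Mod(S)$, surveyed in \cite{MT}. A free subgroup can always be lifted to the group of diffeomorphisms, by choosing arbitrary representatives of the generators. Here we ask for a lift in which every pseudo-Anosov class keeps the dynamics of its Thurston representative.

The answer to Question \ref{question} is negative, already in class $C^1$.

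\begin{thmA}
Let $G$ be a group of orientation-preserving $C^1$-diffeomorphisms of a closed oriented surface $S$ of genus at least two. Assume that $G$ contains an element isotopic to a pseudo-Anosov homeomorphism, and that every such element of $G$ is expansive. Then the image of $G$ in $\Mod(S)$ is virtually cyclic.
\end{thmA}

\begin{cor}\label{cor}
On a closed connected surface other than the torus, every purely expansive group of $C^1$-diffeomorphisms is cyclic.
\end{cor}

The known smoothing constructions for groups change the dynamics. One blows up the singular points, in the spirit of Katok and Lewis \cite{KL}; see \cite{MT} for affine groups of flat surfaces. In the negative direction, Gerber and Katok \cite{GK} showed that the conjugacy from an affine pseudo-Anosov map to a smooth model cannot be a $C^1$-diffeomorphism away from the singularities. This does not exclude a common continuous conjugacy for a group. The closest obstruction that we know is that of Bestvina, Church and Souto \cite{BCS}, who compare the Euler number of the action on the directions at a fixed point with that of the action at infinity. We borrow the comparison of these two circles. In our situation, however, no common fixed point is given, and the groups are free, so there is no Euler number to compare.

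We now describe the two parts of the proof.

\subsubsection*{Common singularities}
The first part is topological. Two pseudo-Anosov homeomorphisms are \emph{independent} if their four invariant projective laminations are distinct.

\begin{thmB}
Let $f$ and $g$ be independent pseudo-Anosov homeomorphisms of $S$. Assume that $f^ng^n$ is expansive for infinitely many $n>0$, and that the same holds for $f^ng^{-n}$. Then $f$ and $g$ have the same singular points. Moreover, the four invariant leaves through a singular point in the universal cover have pairwise alternating sets of ends on the circle at infinity.
\end{thmB}

Here two finite subsets of a circle \emph{alternate} if they are disjoint and each component of the complement of either one contains exactly one point of the other. In particular, $f$ and $g$ have the same number of prongs at each singularity.

\subsubsection*{The obstruction at a singular point}
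The second part is local. Suppose that $f$ and $g$ fix a common singular point and its $k$ prongs. The alternation forces a certain word in $f^n$ and $g^n$ to turn by $1/k$ around that point, for all large $n$. If $f$ and $g$ are differentiable, the derivative of this word must turn by the same amount, and $2\times2$ matrices can do this only when $k=2$.

The argument also applies to singularities with one prong. It gives the following statement for all closed \emph{half-translation surfaces}, that is, flat surfaces with linear holonomy in $\{\pm I\}$ and finitely many cone points.

\begin{thmC}
Let $X$ be a closed half-translation surface with some cone angle different from $2\pi$, and let $G$ be a group of orientation-preserving affine homeomorphisms of $X$.
\begin{enumerate}[i.]
\item If $G$ is not virtually cyclic, then no subgroup of finite index in $G$ has a $C^1$-model.
\item If $G$ is virtually cyclic and no cone angle equals $\pi$, then some subgroup of finite index in $G$ has a $C^\infty$-model.
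\end{enumerate}
\end{thmC}

For instance, the action of $\mathrm{PSL}_2(\Z)$ on the sphere $\mathbb{T}^2/\{\pm I\}$ has no $C^1$-model. Item ii is essentially the theorem of Gerber and Katok, and is included to show that item i is sharp.

\begin{rem}
Class $C^1$ cannot be weakened to bi-Lipschitz in these statements. Rescaling the angular coordinate at each cone point gives a smooth structure in which every affine homeomorphism is bi-Lipschitz.
\end{rem}

\subsection*{Description of the content}
Section \ref{sec-prelim} collects the facts on pseudo-Anosov homeomorphisms and measured laminations that we need. Theorem \textbf{B} is proved in Section \ref{sec-B}. Section \ref{sec-local} contains the local obstruction and can be read on its own. Theorems \textbf{A} and \textbf{C} are deduced in Section \ref{sec-A}.

\section{Preliminaries.}\label{sec-prelim}

In this section and the next, $S$ is a closed oriented surface of genus at least two, and homeomorphisms preserve orientation. We fix a hyperbolic metric on $S$. It gives a distance $\dist$ on the universal cover $\tS$, and a compactification of $\tS$ by a circle $\partial\tS$. Every lift of a homeomorphism of $S$ is a quasi-isometry and extends to this closed disk.

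\subsection{Pseudo-Anosov homeomorphisms.}
A homeomorphism $h$ of $S$ is \emph{pseudo-Anosov} if $S$ has a half-translation structure, with no cone angle $\pi$, in which $h$ is affine with derivative $\pm\mathrm{diag}(\lambda_h,\lambda_h^{-1})$, where $\lambda_h>1$. The flat charts are only required to be continuous.

\begin{thm}[Hiraide \cite{Hi}, Lewowicz \cite{Le}]\label{HL}
A homeomorphism of $S$ is expansive if and only if it is pseudo-Anosov. The sphere, the projective plane and the Klein bottle carry no expansive homeomorphism.
\end{thm}

We denote by $\F^\s_h$ and $\F^\uu_h$ the stable and unstable measured foliations, lifted to $\tS$. All the prongs at a singular point are counted as one leaf. If $\F$ is one of these foliations, let $d_\F(x,y)$ be the measure of the set of leaves separating $x$ from $y$. We abbreviate these functions to $d^\s_h$ and $d^\uu_h$. For every lift $\tilde h$,
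\begin{equation}\label{eq-scaling}
d^\s_h(\tilde hx,\tilde hy)=\lambda_h\,d^\s_h(x,y).
\end{equation}
The following properties are classical; see \cite{FLP}, \cite{CB} and \cite{Lv}.

\begin{enumerate}[(F1)]
\item Each leaf is a properly embedded line, or a properly embedded star with $k\geq3$ prongs. The prongs are uniform quasi-geodesics and converge to distinct points of $\partial\tS$, the \emph{ends} of the leaf. The components of the complement of a leaf, called its \emph{sectors}, correspond to the arcs of $\partial\tS$ between consecutive ends.

\item The function $d_\F$ is a continuous pseudo-distance, invariant under deck transformations, which vanishes exactly on pairs of points in the same leaf. The associated metric space is an $\R$-tree. If $L$ is the leaf through $p$ and $x,y\notin L$, then $x$ and $y$ lie in different sectors of $L$ if and only if $d_\F(x,p)+d_\F(p,y)=d_\F(x,y)$. In particular, at most one leaf has three given points in three different sectors.

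\item A stable leaf and an unstable leaf meet in at most one point. If $z$ lies on the flat geodesic from $x$ to $y$, then $d(x,z)+d(z,y)=d(x,y)$ for both $d=d^\s_h$ and $d=d^\uu_h$.

\item The ends of the stable and unstable leaves through a point $p$ alternate. If a lift $\tilde h$ fixes $p$ and each of its prongs, then these ends are exactly the fixed points of $\tilde h$ in $\partial\tS$. The unstable ends are attracting and the stable ends are repelling.
\end{enumerate}

\subsection{Measured laminations.}
Let $\ML$ be the space of measured geodesic laminations on $S$, and $\PML$ its projectivization. We regard $\nu\in\ML$ as an invariant measure on the set of geodesics of $\tS$, as in \cite{Bo}. We write $\|\nu\|$ for its length and $i(\cdot,\cdot)$ for the intersection number. Let $d_\nu(x,y)$ be the $\nu$-measure of the set of geodesics separating $x$ from $y$. We use the following facts.

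\begin{enumerate}[(L1)]
\item Straightening the leaves of $\F^\s_h$ and $\F^\uu_h$ gives laminations $\nu^\s_h$ and $\nu^\uu_h$. They are minimal and uniquely ergodic, and their complementary regions are ideal polygons. They satisfy $h\nu^\s_h=\lambda_h^{-1}\nu^\s_h$ and $h\nu^\uu_h=\lambda_h\nu^\uu_h$. The functions $d^\s_h-d_{\nu^\s_h}$ and $d^\uu_h-d_{\nu^\uu_h}$ are bounded (\cite{FLP}, \cite{Lv}).

\item On $\PML$, the maps $h^{-n}$ converge to the constant $[\nu^\s_h]$ as $n\to+\infty$, uniformly on compact sets not containing $[\nu^\uu_h]$ (\cite{FLP}, \cite{Iv}).

\item The stabilizer of $\{[\nu^\s_h],[\nu^\uu_h]\}$ in $\Mod(S)$ is virtually cyclic, and two pseudo-Anosov classes have either equal or disjoint pairs of fixed points (\cite{Iv}). If $f$ and $g$ are independent and $n$ is large enough, then every non-trivial reduced word in $f^n$ and $g^n$ represents a pseudo-Anosov class (\cite{FM}).
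\end{enumerate}

We always normalize the transverse measures so that $\|\nu^\s_h\|=\|\nu^\uu_h\|=1$.

\begin{lem}\label{lem-estimates}
Let $\nu_0$ and $\nu_1$ be non-proportional laminations, each of them the stable or unstable lamination of some pseudo-Anosov homeomorphism.
\begin{enumerate}[(i)]
\item For every homeomorphism $\varphi$ of $S$, with lift $\tilde\varphi$, there is $C>0$ such that
\[
|d_{\varphi\nu}(\tilde\varphi x,\tilde\varphi y)-d_\nu(x,y)|\leq C\|\nu\|
\qquad\text{for all }\nu\in\ML,\ x,y\in\tS.
\]
\item If $\mu_n\to\nu_0$ in $\ML$, then $d_{\mu_n}\to d_{\nu_0}$ uniformly on compact sets.
\item There is $c>0$ such that $d_{\mu_0}+d_{\mu_1}\geq c\cdot\dist-1$ for all $(\mu_0,\mu_1)$ in a neighborhood of $(\nu_0,\nu_1)$.
\item Let $h$ be pseudo-Anosov, and let $K\subset\PML$ be a compact set not containing $[\nu^\uu_h]$. There is $C>0$ such that
\[
C^{-1}\lambda_h^t\|\nu\|\leq\|h^{-t}\nu\|\leq C\lambda_h^t\|\nu\|
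\qquad\text{for all }[\nu]\in K,\ t\geq0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The image of a geodesic under $\tilde\varphi$ stays at uniformly bounded distance from its straightening. Hence there is $R>0$ with the following property: a geodesic at distance more than $R$ from both $x$ and $y$ separates them if and only if its straightened image separates $\tilde\varphi x$ from $\tilde\varphi y$. The set of geodesics meeting a ball of radius $R$ has $\nu$-measure at most a constant times $\|\nu\|$.

(ii) The measure $\nu_0$ has no atoms and at most one of its leaves passes through a given point. So the geodesics through $x$ or $y$ form a null set, and $(\nu,x,y)\mapsto d_\nu(x,y)$ is continuous at every point $(\nu_0,x,y)$.

(iii) By unique ergodicity the two supports are distinct, so they cross. A complete geodesic that does not cross $\nu_0$ is asymptotic to a leaf of $\nu_0$. Its projection to $S$ accumulates on all of $\nu_0$, so it crosses $\nu_1$. By compactness of the unit tangent bundle, there are $\ell>0$ and $0<\delta<1$ such that $d_{\nu_0}+d_{\nu_1}\geq2\delta$ on pairs of points at distance $\ell$. By (ii), $d_{\mu_0}+d_{\mu_1}\geq\delta$ on such pairs when $(\mu_0,\mu_1)$ is close to $(\nu_0,\nu_1)$. Cutting a geodesic segment into pieces of length $\ell$ gives the claim with $c=\delta/\ell$.

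(iv) The continuous homogeneous function $i(\cdot,\nu^\uu_h)+i(\cdot,\nu^\s_h)$ is positive on $\ML\setminus\{0\}$, so it is comparable to $\|\cdot\|$. Its value at $h^{-t}\nu$ is $\lambda_h^t\,i(\nu,\nu^\uu_h)+\lambda_h^{-t}\,i(\nu,\nu^\s_h)$. For $[\nu]\in K$, the number $i(\nu,\nu^\uu_h)$ is comparable to $\|\nu\|$.
\end{proof}

\section{Expansive products and common singularities.}\label{sec-B}

This section is devoted to Theorem \textbf{B}. The isotopy classes of the invariant foliations of $f^ng^n$ converge to those of $\F^\s_g$ and $\F^\uu_f$. We first show that the actual pseudo-distances on $\tS$ converge as well. A weak form of transversality then survives in the limit, and it is enough to locate the singular points.

\subsection{Convergence of the invariant foliations.}
The proof of the next proposition is a uniform version of the telescoping argument used to construct semi-conjugacies (cf. Franks \cite{Fr}, Handel \cite{Ha} and Fathi \cite{Fa}).

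\begin{prop}\label{prop-convergence}
Let $f$ and $g$ be independent pseudo-Anosov homeomorphisms. Assume that $h_n=f^ng^n$ is a pseudo-Anosov homeomorphism for all $n$ in an infinite set $\mathcal N$ of positive integers. Then, as $n\to\infty$ in $\mathcal N$:
\begin{enumerate}[(a)]
\item $\nu^\s_{h_n}\to\nu^\s_g$ and $\nu^\uu_{h_n}\to\nu^\uu_f$;
\item the functions $d^\s_{h_n}-d_{\nu^\s_{h_n}}$ and $d^\uu_{h_n}-d_{\nu^\uu_{h_n}}$ are bounded independently of $n$;
\item $d^\s_{h_n}\to d^\s_g$ and $d^\uu_{h_n}\to d^\uu_f$, uniformly on compact sets.
\end{enumerate}
\end{prop}

\begin{proof}
Since $h_n^{-1}=g^{-n}f^{-n}$, it is enough to treat the stable foliations. Write $\nu_n=\nu^\s_{h_n}$. The constants $C_1,C_2,C_3$ below do not depend on $n$.

Choose closed neighborhoods $U$ of $[\nu^\s_g]$ and $V$ of $[\nu^\s_f]$ with $[\nu^\uu_f]\notin U$ and $[\nu^\uu_g]\notin V$. By (L2), for large $n$ we have $f^{-n}U\subset V$ and $g^{-n}V\subset U$. Thus $h_n^{-1}U\subset U$, and (L2) applied to $h_n$ gives $[\nu_n]\in U$. Since $U$ can be taken arbitrarily small, this proves (a). We now fix $U$ and $V$. Note that $[g^n\nu_n]=[f^{-n}\nu_n]\in V$.

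Decompose the iterates of $h_n$ into single letters, by setting
\[
w_t=g^t\ \text{ and }\ w_{n+t}=f^tg^n\quad(0\leq t\leq n),\qquad w_{t+2n}=w_th_n\quad(t\geq0).
\]
For $0\leq t\leq n$ we have $w_t\nu_n=g^{-(n-t)}(g^n\nu_n)$ and $w_{n+t}\nu_n=f^{-(n-t)}(h_n\nu_n)$. Apply Lemma \ref{lem-estimates}(iv) to $g$ on $V$ and to $f$ on $U$. It shows that $\|w_t\nu_n\|$ is comparable to $\lambda_g^{-t}$, and that $\|w_{n+t}\nu_n\|$ is comparable to $\lambda_f^{-t}\|w_n\nu_n\|$. With $\lambda=\min(\lambda_f,\lambda_g)$, we get $\|w_t\nu_n\|\leq C_1\lambda^{-t}$ for $0\leq t\leq2n$. In particular $\lambda_{h_n}^{-1}\leq C_1\lambda^{-2n}\leq\lambda^{-n}$ for large $n$. Therefore
\begin{equation}\label{eq-decay}
\|w_t\nu_n\|\leq C_1\lambda^{-t/2}\qquad\text{for all }t\geq0.
\end{equation}

Fix lifts $\tilde f$ and $\tilde g$. They determine lifts $\tilde w_t$ and $\tilde h_n$. Define
\[
D_t(x,y)=d_{w_t\nu_n}(\tilde w_tx,\tilde w_ty).
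\]
Each $w_{t+1}$ equals $fw_t$ or $gw_t$. So Lemma \ref{lem-estimates}(i) and \eqref{eq-decay} give $|D_{t+1}-D_t|\leq C_2\lambda^{-t/2}$. For fixed $n$, it follows from (L1) and \eqref{eq-scaling} that
\[
D_{2nj}(x,y)=\lambda_{h_n}^{-j}\,d_{\nu_n}(\tilde h_n^jx,\tilde h_n^jy)\longrightarrow d^\s_{h_n}(x,y)\qquad(j\to\infty).
\]
Summing the geometric series, we obtain, for $0\leq t\leq n$,
\begin{equation}\label{eq-approx}
\bigl|d^\s_{h_n}(x,y)-d_{g^t\nu_n}(\tilde g^tx,\tilde g^ty)\bigr|\leq C_3\lambda^{-t/2}.
\end{equation}
The case $t=0$ is (b).

For fixed $t$, by (a) and Lemma \ref{lem-estimates}(ii), the second term in \eqref{eq-approx} converges to $\lambda_g^{-t}d_{\nu^\s_g}(\tilde g^tx,\tilde g^ty)$ as $n\to\infty$, uniformly on compact sets. By (L1) and \eqref{eq-scaling}, this limit differs from $d^\s_g(x,y)$ by at most a constant times $\lambda_g^{-t}$. Since $t$ is arbitrary, (c) follows.
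\end{proof}

\subsection{Tight pairs of foliations.}
In this subsection, $\F$ and $\F'$ are lifted invariant foliations of two independent pseudo-Anosov homeomorphisms, one from each.

\begin{defn}[\textbf{Tight pair}]
The pair $\{\F,\F'\}$ is \emph{tight} if
\[
d_{\F'}(x,z)+d_{\F'}(z,y)=d_{\F'}(x,y)
\]
whenever $z$ lies on the arc joining $x$ to $y$ inside a leaf of $\F$, and the same holds with the roles of $\F$ and $\F'$ exchanged.
\end{defn}

\begin{lem}\label{lem-tight}
Under the hypotheses of Proposition \ref{prop-convergence}, the pair $\{\F^\s_g,\F^\uu_f\}$ is tight.
\end{lem}

\begin{proof}
Let $x$ and $y$ lie in a leaf $L$ of $\F^\s_g$. For $n\in\mathcal N$, let $\gamma_n$ be the geodesic from $x$ to $y$ in the flat structure of $h_n$. By (F3), every $z\in\gamma_n$ satisfies
\begin{equation}\label{eq-additive}
d^\s_{h_n}(x,z)\leq d^\s_{h_n}(x,y),\qquad d^\uu_{h_n}(x,z)+d^\uu_{h_n}(z,y)=d^\uu_{h_n}(x,y).
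\end{equation}
The right-hand sides are bounded independently of $n$, by Proposition \ref{prop-convergence}(c). By items (a) and (b) of that proposition and Lemma \ref{lem-estimates}(iii), the arcs $\gamma_n$ stay in a fixed compact subset of $\tS$. A subsequence converges in the Hausdorff topology to a compact connected set $K$ containing $x$ and $y$.

Passing to the limit in \eqref{eq-additive}, we find that every $z\in K$ satisfies
\[
d^\s_g(x,z)=0,\qquad d^\uu_f(x,z)+d^\uu_f(z,y)=d^\uu_f(x,y).
\]
The first equality says that $K\subset L$. Since $L$ is a properly embedded line or star, $K$ contains the arc of $L$ from $x$ to $y$. The second equality therefore holds along that arc. The argument for the leaves of $\F^\uu_f$ is symmetric.
\end{proof}

\begin{lem}\label{lem-partner}
Let $\{\F,\F'\}$ be a tight pair and let $p$ be a singular point of $\F$. Let $L$ and $L'$ be the leaves of $\F$ and $\F'$ through $p$. Then $L'$ is singular, its singular point lies on $L$, and the ends of $L$ and $L'$ alternate.
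\end{lem}

\begin{proof}
We first claim that \emph{the ends of $L$ lie in pairwise distinct components of the complement of the ends of $L'$ in $\partial\tS$.}

By tightness, the function $d_{\F'}(p,\cdot)$ is non-decreasing along each prong of $L$. It is unbounded there, by (L1) and Lemma \ref{lem-estimates}(iii), because $d_\F(p,\cdot)$ vanishes on $L$. So each prong eventually stays in one sector of $L'$, and does not remain at bounded distance from $L'$. Since prongs are quasi-geodesics, its end is not an end of $L'$, and it lies in the open arc corresponding to that sector. If $x$ and $y$ lie on different prongs, tightness gives $d_{\F'}(x,p)+d_{\F'}(p,y)=d_{\F'}(x,y)$. By (F2), different prongs enter different sectors. This proves the claim.

It follows that $L'$ has at least three sectors, so it has a singular point $p'$. It also follows that each open arc between consecutive ends of $L$ contains an end of $L'$. Choose three prongs of $L'$ ending in three different such arcs, and points $y_1,y_2,y_3$ far out on these prongs. These points lie in three different sectors of $L$.

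Now apply the claim to $p'$, with the roles of the foliations exchanged, and let $L''$ be the leaf of $\F$ through $p'$. If $y_1,y_2,y_3$ are far enough out, they also lie in three different sectors of $L''$. By (F2) we have $L''=L$, that is, $p'\in L$. The claim thus holds for both $(L,L')$ and $(L',L)$, which means that the ends alternate.
\end{proof}

\subsection{Proof of Theorem B.}
The maps $g^nf^n$ and $g^{-n}f^n$ are conjugate to $f^ng^n$ and $f^ng^{-n}$ respectively. By Theorem \ref{HL}, we can apply Lemma \ref{lem-tight} to each of the ordered pairs $(f,g)$, $(g,f)$, $(f,g^{-1})$ and $(g^{-1},f)$. Hence the four pairs
\[
\{\F^\s_g,\F^\uu_f\},\qquad\{\F^\s_f,\F^\uu_g\},\qquad\{\F^\uu_g,\F^\uu_f\},\qquad\{\F^\s_f,\F^\s_g\}
\]
are tight.

Let $p\in\tS$ be a singular point of the foliations of $g$, and let $L'$ be the leaf of $\F^\uu_f$ through $p$. Apply Lemma \ref{lem-partner} to the first and third pairs. The leaf $L'$ is singular, and its singular point $p'$ lies on both the stable and the unstable leaf of $g$ through $p$. By (F3), $p'=p$. So every singular point of $g$ is a singular point of $f$, and the converse holds by symmetry.

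Finally, consider the four leaves through $p$. The ends of a leaf of $f$ and of a leaf of $g$ alternate by Lemma \ref{lem-partner}. The ends of the two leaves of the same map alternate by (F4). \qed

\section{Rotation numbers at a singular point.}\label{sec-local}

In this section $\D$ is a closed oriented disk and $o$ is an interior point. All homeomorphisms of $\D$ preserve orientation and fix $o$. We fix an orientation-preserving topological chart sending a neighborhood of $o$ to a neighborhood of $0\in\R^2$, and $o$ to $0$. A homeomorphism $h$ is \emph{regular} if, in this chart, it is differentiable at $0$ with invertible derivative $Dh$. The regular homeomorphisms form a group.

\subsection{Two translation numbers.}
Let $T$ be the positive generator of the deck group of the universal cover of $\D\setminus\{o\}$. Let $\hat h$ be a lift of a regular homeomorphism $h$ to this cover. It commutes with $T$, and it induces two homeomorphisms of $\R$ commuting with $\theta\mapsto\theta+1$:
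\begin{itemize}
\item its restriction $\hat h_\infty$ to the line covering $\partial\D\simeq\R/\Z$;
\item a lift $\hat h_0$ of the action of $Dh$ on the circle $\R/\Z$ of half-lines in $\R^2$.
\end{itemize}
To define the second one, use polar coordinates $(r,\theta)$ in the chart, with $\theta$ measured in turns. Since $h(z)=Dh\cdot z+o(|z|)$, the angular coordinate of $\hat h(r,\theta)$ converges uniformly as $r\to0$. Its limit is $\hat h_0(\theta)$.

Both assignments are homomorphisms. We denote by $\tau_\infty(\hat h)$ and $\tau_0(\hat h)$ the translation numbers of $\hat h_\infty$ and $\hat h_0$.

For $j\geq1$, glue $j$ copies of the closed upper half-plane cyclically along horizontal half-lines, to obtain a cone of angle $j\pi$. A \emph{$j$-prong saddle} is a homeomorphism of this cone acting on each half-plane by $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$, for some $\lambda>1$. Its prongs are the horizontal and vertical half-lines from the apex. Its fixed point index at the apex is $1-j$.

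\begin{defn}[\textbf{Pronged homeomorphism}]
A homeomorphism $h$ of $\D$ is \emph{pronged} if there is $q\geq1$ such that:
\begin{enumerate}[(i)]
\item the germ of $h^q$ at $o$ is topologically conjugate to the germ of a $j$-prong saddle, for some $j\geq1$;
\item $h^q$ preserves an arc joining $o$ to $\partial\D$ whose germ at $o$ is a prong.
\end{enumerate}
\end{defn}

The following lemma is an instance of the topological invariance of the local rotation number (\cite{Na}, \cite{GLP}, \cite{LR}). We give a direct proof. It allows the prongs to spiral in the chart.

\begin{lem}\label{lem-rotation}
If $h$ is regular and pronged, then $\tau_0(\hat h)=\tau_\infty(\hat h)$ for every lift $\hat h$.
\end{lem}

\begin{proof}
Both translation numbers satisfy $\tau(\hat h^qT^l)=q\,\tau(\hat h)+l$. We may therefore assume that $q=1$ and that $\hat h$ preserves a lift of the invariant arc. It then fixes the endpoint of that lift, so $\tau_\infty(\hat h)=0$. We must show that $\hat h_0$ has a fixed point.

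Suppose that it has none. Choose an integer $m\geq1$ such that
\begin{equation}\label{eq-displacement}
0<|\hat h_0(\theta)-\theta|<m\qquad\text{for all }\theta\in\R.
\end{equation}
Let $H$ be the homeomorphism induced by $\hat h$ on the $m$-fold cover of $\D$ branched at $o$. Its germ at the branch point is a lift of a $j$-prong saddle that preserves a prong. So it is conjugate to a $jm$-prong saddle, and its index is $1-jm$.

On the other hand, use the coordinate $z=re^{2\pi i\theta/m}$ on the cover. By \eqref{eq-displacement} and uniform convergence, for small $z\neq0$ the point $H(z)$ is not on the half-line through $z$. The straight-line homotopy from $H(z)-z$ to $-z$ then has no zeros on a small circle, so the index is $1$. This is a contradiction.
\end{proof}

\subsection{The local obstruction.}

\begin{prop}\label{prop-local}
Let $f$ and $g$ be pronged homeomorphisms of $\D$, and let $k\geq1$. Assume that:
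\begin{enumerate}
\item Each of $f$ and $g$ has exactly $2k$ fixed points in $\partial\D$, of which $k$ are attracting and $k$ are repelling. The four resulting sets of $k$ points alternate pairwise.
\item For all large $n$, every non-trivial reduced word in $f^n$ and $g^n$ is pronged.
\end{enumerate}
If $f$ and $g$ are both regular, then $k=2$.
\end{prop}

\begin{proof}
Let $\hat f$ and $\hat g$ be the lifts for which $\hat f_\infty$ and $\hat g_\infty$ have fixed points. By Lemma \ref{lem-rotation}, $\hat f_0$ and $\hat g_0$ have translation number zero, so they have fixed points too.

\smallskip
\noindent\emph{Step 1: A word with translation number $1/k$.}
Denote by $a_i$ and $r_i$, $i\in\Z$, the attracting and repelling fixed points of $\hat f_\infty$ in increasing order. Denote by $b_i$ and $s_i$ those of $\hat g_\infty$. In each sequence, adding $k$ to the index adds $1$ to the point.

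Since the four sets alternate pairwise, each interval $(r_i,r_{i+1})$ contains one point of each of the other three types, and these appear in the same order for every $i$. Replacing $f$ by $f^{-1}$ exchanges the letters $a$ and $r$. Replacing $g$ by $g^{-1}$ exchanges $b$ and $s$. After such replacements and a shift of indices, we are in one of the two cases below, and we define a word $W_n$ accordingly:
\begin{align*}
&\text{(I)}&&r_i<b_i<s_i<a_i<r_{i+1},&&W_n=f^ng^n;\\
&\text{(II)}&&r_i<b_i<a_i<s_i<r_{i+1},&&W_n=f^ng^nf^{-n}g^{-n}.
\end{align*}
Let $\hat W_n$ be the same word in $\hat f$ and $\hat g$. Choose compact intervals $I_i$, with $I_{i+k}=I_i+1$, such that $I_i$ contains $a_i$ in its interior and none of the other points listed above. We claim that, for all large $n$,
\begin{equation}\label{eq-shift}
(\hat W_n)_\infty(I_i)\subset I_{i+1}\qquad\text{for all }i\in\Z.
\end{equation}

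In case (I), we have $I_i\subset(s_i,s_{i+1})$, so $\hat g_\infty^n$ sends $I_i$ close to $b_{i+1}$. This point lies in $(r_{i+1},r_{i+2})$, so $\hat f_\infty^n$ sends a fixed neighborhood of it close to $a_{i+1}$.

In case (II), we have
\[
I_i\subset(b_i,b_{i+1}),\quad s_i\in(a_i,a_{i+1}),\quad r_{i+1}\in(s_i,s_{i+1}),\quad b_{i+1}\in(r_{i+1},r_{i+2}).
\]
So the maps $\hat g_\infty^{-n}$, $\hat f_\infty^{-n}$, $\hat g_\infty^{n}$, $\hat f_\infty^{n}$, applied in this order, send $I_i$ close to $s_i$, $r_{i+1}$, $b_{i+1}$ and $a_{i+1}$. This proves \eqref{eq-shift}.

It follows that $\tau_\infty(\hat W_n)=1/k$. By Lemma \ref{lem-rotation},
\begin{equation}\label{eq-tau}
\tau_0(\hat W_n)=\frac1k\qquad\text{for all large }n.
\end{equation}

\smallskip
\noindent\emph{Step 2: The case $k=1$ is impossible.}
We use the estimate underlying Milnor's inequality \cite{Mi}. A lift of the action of a matrix on half-lines commutes with $\theta\mapsto\theta+\frac12$. If it has a fixed point, it therefore moves every point by less than $\frac12$. The map $(\hat W_n)_0$ is a product of two such lifts: $\hat f_0^n$ and $\hat g_0^n$ in case (I), and $\hat f_0^n$ and $\hat g_0^n\hat f_0^{-n}\hat g_0^{-n}$ in case (II). Its displacement is a continuous periodic function of absolute value less than $1$. Hence $|\tau_0(\hat W_n)|<1$, and $k\neq1$ by \eqref{eq-tau}.

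\smallskip
\noindent\emph{Step 3: The case $k\geq3$ is impossible.}
For $n\in\Z$, let $M_n=DW_n$. This is the word $W_n$ evaluated on the matrices $Df$ and $Dg$, which have positive determinant. A matrix with a real eigenvalue has rotation number $0$ or $\frac12$ on the circle of half-lines. So if $k\geq3$ and $n$ is large, \eqref{eq-tau} shows that $M_n$ is conjugate to a positive multiple of the rotation of angle $2\pi/k$. Thus the sequence
\[
u_n=\frac{(\tr M_n)^2}{\det M_n}-4\cos^2\frac{2\pi}k,\qquad n\in\Z,
\]
vanishes for all large $n$.

The Jordan forms of $Df$ and $Dg$ show that $u_n=\sum_lP_l(n)z_l^n$ for all $n\in\Z$, where the sum is finite, the $P_l$ are polynomials, and the $z_l$ are distinct non-zero complex numbers. Such a sequence can vanish for all large $n$ only if every $P_l$ is zero. Hence $u_0=0$. But $M_0$ is the identity, so $u_0=4\sin^2(2\pi/k)\neq0$. This contradiction completes the proof.
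\end{proof}

\section{Non-existence of smooth models.}\label{sec-A}

\subsection{Proof of Theorem A.}
Suppose that the image of $G$ in $\Mod(S)$ is not virtually cyclic. Let $f\in G$ represent a pseudo-Anosov class. By hypothesis and Theorem \ref{HL}, $f$ is a pseudo-Anosov homeomorphism. By (L3), some element of $G$ does not preserve its pair of projective laminations, so some conjugate $g\in G$ of $f$ is independent of $f$.

Again by (L3), for all large $n$ every non-trivial reduced word in $f^n$ and $g^n$ represents a pseudo-Anosov class. By hypothesis these words are expansive, so they are pseudo-Anosov homeomorphisms. In particular Theorem \textbf{B} applies.

Since the genus is at least two, $f$ has a singular point, with $k\geq3$ prongs. By Theorem \textbf{B} it is also a singular point of $g$. Replace $f$ and $g$ by $f^N$ and $g^N$, with $N$ chosen so that both fix this point and all of their own prongs at it. Let $o\in\tS$ be a lift of the point. The lifts fixing $o$ define an action of $\langle f,g\rangle$ on the disk $\D=\tS\cup\partial\tS$. We check the hypotheses of Proposition \ref{prop-local}.

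Let $h\in\langle f,g\rangle$ be a pseudo-Anosov homeomorphism. Some power of its lift fixes each of its prongs at $o$. The germ of this power is a saddle, and a prong together with its end is an invariant arc from $o$ to $\partial\D$. So the lift of $h$ is pronged. This applies to $f$, to $g$, and to the words in hypothesis 2. Hypothesis 1 follows from (F4) and the last assertion of Theorem \textbf{B}.

Since $f$ and $g$ are diffeomorphisms, their lifts are regular in a smooth chart at $o$. Proposition \ref{prop-local} gives $k=2$, which is a contradiction. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $G$ be a non-trivial purely expansive group of $C^1$-diffeomorphisms. It is torsion-free, because a periodic homeomorphism of a surface is not expansive. By Theorem \ref{HL}, the surface has negative Euler characteristic. If it is orientable, pass to the orientation-preserving subgroup. If it is not, take the orientation-preserving lifts to the orientation cover, which are again expansive.

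The resulting group injects into the mapping class group, since each of its non-trivial elements is pseudo-Anosov. By Theorem \textbf{A} it is virtually cyclic. So $G$ is torsion-free and virtually cyclic, and hence cyclic.
\end{proof}

\subsection{Proof of Theorem C.}
We use two facts from \cite{Ve}. First, the derivative maps the group of orientation-preserving affine homeomorphisms of $X$ onto a discrete subgroup of $\mathrm{PSL}_2(\R)$, with finite kernel. Second, if an affine homeomorphism has parabolic derivative, then $X$ decomposes into cylinders, and some power of the homeomorphism acts on each of them as a power of the linear Dehn twist.

\smallskip
\noindent\emph{Item i.}
A subgroup of finite index in $G$ is not virtually cyclic either, so it is enough to show that $G$ has no $C^1$-model. Let $o$ be a cone point of angle $k\pi$, with $k\neq2$. Its stabilizer has finite index in $G$, so it maps onto a non-elementary Fuchsian group. Choose $f$ and $g$ in this stabilizer whose derivatives are hyperbolic, with four distinct eigendirections. After passing to powers, each of them fixes every ray from $o$ in its own eigendirections. For all large $n$, the derivatives of $f^n$ and $g^n$ generate a Schottky group, so every non-trivial reduced word in $f^n$ and $g^n$ has hyperbolic derivative.

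The germs at $o$ extend by homogeneity to the infinite cone of angle $k\pi$. They extend further to the disk $\D$ obtained by adding the circle of rays at infinity. This circle covers $\R P^1$ with degree $k$, and the action on it lifts the projective action of the derivatives. The attracting and repelling sets of $f$ and $g$ are the preimages of four distinct points of $\R P^1$, so they alternate pairwise. An element with hyperbolic derivative has a power that is affinely conjugate to a $k$-prong saddle, so it is pronged.

Thus $f$ and $g$ satisfy hypotheses 1 and 2 of Proposition \ref{prop-local}. A $C^1$-model of $G$ would give a chart at $o$ in which both are regular, and this would force $k=2$.

\smallskip
\noindent\emph{Item ii.}
If $G$ is finite, take the trivial subgroup. Otherwise $G$ has a subgroup of finite index generated by an element $h$ with hyperbolic or parabolic derivative. In the hyperbolic case $h$ is pseudo-Anosov, and it has a $C^\infty$-model by \cite{GK}.

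In the parabolic case, a power of $h$ has the form $(x,y)\mapsto(x+my,y)$ on each cylinder $\R/\Z\times[0,1]$, where $m\in\Z$ depends on the cylinder. Let $\rho$ be a smooth increasing homeomorphism of $[0,1]$ whose derivatives of all positive orders vanish at $0$ and $1$. The maps $(x,y)\mapsto(x,\rho(y))$ on the cylinders define a homeomorphism of $X$, which conjugates this power of $h$ to $(x,y)\mapsto(x+m\rho(y),y)$. The new map is infinitely tangent to the identity along the boundaries of the cylinders, which contain the cone points. It is therefore a $C^\infty$-diffeomorphism. \qed

\end{document}
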